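\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\TT}{\mathsf T}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\begin{document}

\title[Nonparametric estimation for SPDEs with unknown noise]
{Nonparametric estimation for linear parabolic SPDEs in two space dimensions with unknown noise covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
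We study a linear parabolic stochastic partial differential equation in two space dimensions whose diffusion matrix, advection field and reaction coefficient are unknown functions, and whose noise has an unknown covariance operator. One trajectory is recorded at $N$ times in $[0,1]$ by about $M$ possibly scattered sensors. If $M\gtrsim N\log N$, the pointwise minimax rates for the three coefficients, with H\"older smoothness $s\ge4$, are shown to be $N^{-s/(s+1)}$, $N^{-s/(2s+2)}$ and $(\log N)^{-s/(2s+2)}$. If only $M\gtrsim N$, our estimators lose at most a logarithm. They use no model for the noise, the boundary condition or the initial value. We also prove a studentized central limit theorem for the diffusion and advection estimators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
We study the linear parabolic stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
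\dd X_t(y)=AX_t(y)\,\dd t+\dd W_t(y),\qquad
A=\theta_2(y):\nabla^2+\theta_1(y)\cdot\nabla+\theta_0(y),
\end{equation}
for $t\in[0,1]$ and $y$ in a planar domain $D$. The diffusion matrix $\theta_2$, the advection field $\theta_1$ and the reaction coefficient $\theta_0$ are unknown functions. The noise $W$ is Gaussian and white in time, and its spatial covariance is also unknown. One trajectory is recorded at $N$ equidistant times by about $M$ sensors.

Such equations describe, for example, sea surface temperature anomalies; see Piterbarg and Ostrovskii \cite{PO}. There the currents vary in space, the domain is irregular and the forcing is hard to specify. The basic statistical question is whether $A$ can be recovered under these conditions, and how accurately.

Inference from discrete point values has mostly been developed for constant coefficients. For one space dimension see Bibinger and Trabs \cite{BT} and Hildebrandt and Trabs \cite{HT}, who also give lower bounds. Tonaki, Kaino and Uchida \cite{TKU1,TKU2} treated the unit square. In \cite{TKU2} they used increments in time and space to obtain estimators that converge at rate $N$, without a limit distribution. Bossert \cite{Bos} considered higher dimensions, and the damping exponent of the noise is estimated in \cite{Bos,TKU3,TKU4}. In these multidimensional results the noise covariance belongs to a parametric family that is diagonal in the eigenbasis of $A$. The estimators match realized variations with expressions computed from that family.

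Variable coefficients have been studied under other observation schemes. Altmeyer and Rei{\ss} \cite{AR} estimated a scalar diffusivity from local spatial averages observed continuously in time. In the same scheme Altmeyer, Tiepner and Wahl \cite{ATW} found the optimal parametric rates for coefficients of every order. Strauch and Tiepner \cite{ST} then obtained the minimax rate for an advection field of smoothness at most two, with constant diffusivity and white noise. Pasemann and Rei{\ss} \cite{PR1,PR2} observed the field under measurement noise. They estimated a scalar diffusivity function and proved nonparametric lower bounds for all three coefficients. Petersson and Schroers \cite{PS} treated the complementary problem of nonparametric inference on the noise covariance.

In this paper all coefficients and the noise are unknown at once, and the data are point values at discrete times. Of the noise we assume only that its covariance is comparable, as a quadratic form, to $(1-\nabla\cdot\nabla)^{-\alpha}$ for some unknown $\alpha\in(0,2]$. It may be inhomogeneous in space and time and need not commute with $A$. For $M\gtrsim N\log N$ we determine the pointwise minimax rates:
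\begin{center}\smallskip
\begin{tabular}{c|ccc}\hline
 & diffusion $\theta_2$ & advection $\theta_1$ & reaction $\theta_0$\\ \hline
smoothness $s\ge4$ & $N^{-s/(s+1)}$ & $N^{-s/(2s+2)}$ & $(\log N)^{-s/(2s+2)}$\\
locally constant & $N^{-1}$ & $N^{-1/2}$ & $(\log N)^{-1/2}$\\ \hline
\end{tabular}\smallskip
\end{center}
Each coefficient may have its own smoothness. To our knowledge, even consistent recovery of $A$ in this setting was not known.

The method rests on one fact. The covariance between a past observation and the future field solves $\pd_tu=Au$, whatever the noise is. Sensors cannot evaluate the integrals in the weak form of this equation, and their aliasing error depends on the unknown noise. We show that after a time of order $M^{-1}\log M$ this error has almost no correlation with the past. This yields nearly unbiased estimating equations on small cells, whose solutions we then smooth. For the lower bounds we construct a noise covariance under which a perturbed operator has exactly the same innovation law as the unperturbed one.

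Several ingredients have precedents. Localizing twice is in the spirit of \cite{ST,PR1}. Time-shifted instruments are a known remedy for measurement error, see \cite{PR1,WM}. Reading a deterministic equation off noise correlations is the principle of passive imaging \cite{GP}. The logarithmic rate for a constant reaction coefficient in dimension two goes back to Huebner and Rozovskii \cite{HR}, who observed Fourier modes.

Section \ref{sec2} defines the estimators and states the results. Section \ref{sec3} gives examples, including the models of \cite{TKU2}. Section \ref{sec4} contains the proofs.

\section{Main results}\label{sec2}
We work on a filtered probability space $(\Omega,\mathscr F,\{\mathscr F_t\},P)$. We write $\|\cdot\|_q$ for the norm of $H^q=H^q(\RR^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $A^*$ for the formal adjoint of $A$. The \emph{spectrum} of $f$ is the support of $\widehat f(\xi)=\int\ee^{-\ii\xi\cdot y}f(y)\,\dd y$.

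Fix $x_0\in D$ and $h_0\in(0,1]$, and let $U_k$ be the open disc with centre $x_0$ and radius $kh_0$. We suppose that $U=U_6$ has its closure in $D$. Let $L\ge2$ and $s_0,s_1,s_2\in[4,\infty]$. All conditions concern only the window $U$.
\begin{enumerate}
\item[\textbf{[A1]}] On $U$, the matrix $\theta_2$ is symmetric, $\theta_2\ge L^{-1}I$, and each entry of $\theta_p$ has H\"older norm of order $s_p$ at most $L$. For integer $s_p$, the derivatives of order $s_p-1$ are required to be Lipschitz. The value $s_p=\infty$ means that $\theta_p$ is constant on $U$, with entries bounded by $L$.
\item[\textbf{[A2]}] $W_t(\varphi)$, $\varphi\in C_c^\infty(U)$, is a centred Gaussian process, linear in $\varphi$, adapted, and with increments independent of the past. Its variance is $\int_0^tQ_u(\varphi)\,\dd u$, where the $Q_u$ are deterministic quadratic forms. For some $\alpha\in[1/L,2]$,
\[
L^{-1}\|\varphi\|_{-\alpha}^2\le Q_u(\varphi)\le L\|\varphi\|_{-\alpha}^2 .
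\]
\item[\textbf{[A3]}] $X$ is adapted and continuous on $(0,1]\times U$, and $\EE\int_0^1\|X_t\|_{L^2(U)}^2\dd t\le L$. For $\varphi\in C_c^\infty(U)$ and $0<t'<t\le1$,
\[
\langle X_t-X_{t'},\varphi\rangle=\int_{t'}^t\langle X_u,A^*\varphi\rangle\,\dd u+W_t(\varphi)-W_{t'}(\varphi).
\]
\end{enumerate}
Let $\mathcal P$ be the class of all models satisfying [A1]--[A3].

Put $\delta=M^{-1/2}$ and partition $\RR^2$ into squares $S_j$ of side $\delta$. We assume that every $S_j\subset U$ contains a sensor $y_j$, at an arbitrary deterministic position. The data are $X_{i/N}(y_j)$, $i=1,\dots,N$. Define
\[
n=N\wedge\frac{M}{\log M},\qquad n_2=n^2,\quad n_1=n,\quad n_0=\log n,\qquad
\Psi_p(n)=n_p^{-s_p/(2s_p+2)} .
\]
If $s_p=\infty$, we read $\Psi_p(n)=n_p^{-1/2}$ and $1/(2s_p+2)=0$; a ``polynomial of degree less than $s_p$'' is then a constant, and bias terms $h^{s_p}$ are absent. All statements below are for sufficiently large $n$.

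\subsection{Estimation of the diffusion and advection coefficients}\label{sec2-1}
Choose an arbitrary point $y_j$ in each of the remaining squares. By Lemma \ref{quad} there are an absolute constant $\kappa\in(0,1/2)$ and weights $|w_j|\le2\delta^2$ such that
\begin{equation}\label{exact}
\sum_jw_jf(y_j)=\int f\,\dd y\qquad\text{for all $f\in L^1$ with spectrum in }\{|\xi|\le2\kappa/\delta\}.
\end{equation}
On a regular grid one can take $w_j=\delta^2$. Fix $\chi\in C_c^\infty(U_4)$ with $\chi=1$ on $U_3$, and define the statistics
\[
X_t[f]=\sum_jw_j\chi(y_j)f(y_j)X_t(y_j).
\]

Let $\phi$ be a function whose Fourier transform is smooth, real, even and supported in $\{1\le|\xi|\le2\}$. We require that $\widehat\phi(\xi)$ equals $1$, $\xi_1$ and $\xi_2$, respectively, on three open discs. Fix an integer $B$ such that the first disc contains a square of side $2\pi/B$. For any function $\psi$ write $\psi_{r,z}(y)=r^{-2}\psi((y-z)/r)$.

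The local parameter is $\vt=(a,g_1,g_2,b)\in\RR^{11}$, where $a,g_1,g_2$ are symmetric $2\times2$ matrices and $b\in\RR^2$. With $a[\xi]=\xi^\TT a\xi$, define
\begin{equation}\label{T}
\widehat{T_{t,\vt}f}(\xi)=\ee^{-ta[\xi]}\Bigl\{\widehat f-\ii t(b\cdot\xi)\widehat f-\ii\sum_{l=1}^2g_l[\xi]\bigl(t\,\pd_l\widehat f-t^2(a\xi)_l\widehat f\,\bigr)\Bigr\}.
\end{equation}
This is the adjoint semigroup of $(a+y_1g_1+y_2g_2):\nabla^2+b\cdot\nabla$, expanded to first order in $(g_1,g_2,b)$. Define $\psi^1,\dots,\psi^{11}$ by
\[
\sum_{q=1}^{11}\vt_q\psi^q=\pd_tT_{t,\vt}\phi\big|_{t=0}=a:\nabla^2\phi+\sum_lg_l:\nabla^2(y_l\phi)-b\cdot\nabla\phi .
\]
These functions are linearly independent. Indeed, if the Fourier transform of the sum vanishes, the first disc gives $a=0$ and $b=0$, and the other two give $g_1=g_2=0$.

Let $\epsilon\in(0,1]$ be a small constant, fixed in Step 1 of the proof of Proposition \ref{prop}. It does not depend on $M$, $N$ or the model in $\mathcal P$. Set
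\[
\tau=\frac1N\Bigl\lceil\frac{2LN\log M}{\kappa^2M}\Bigr\rceil,\qquad\rho=\sqrt{\tau/\epsilon},\qquad t_i=i\tau .
\]
Then $\rho^2\asymp1/n$ and $\delta/\rho\to0$. The index $i$ runs over the $K\asymp\rho^{-2}$ integers with $t_i\ge1/2$ and $t_{i+2}\le1$. For $z\in U_2$ we introduce instruments, residuals and their mean product:
\begin{gather*}
Z_{i,z}=\bigl(X_{t_i}[\psi^q_{\rho,z}]\bigr)_{q\le11},\qquad
V_{i,z}(\vt)=\frac1\epsilon\Bigl(X_{t_{i+2}}[\phi_{\rho,z}]-X_{t_{i+1}}[(T_{\epsilon,\vt}\phi)_{\rho,z}]\Bigr),\\
m_z(\vt)=\frac1K\sum_iZ_{i,z}V_{i,z}(\vt).
\end{gather*}
Let $\hat\vt_z=(\hat a_z,\hat g_{1,z},\hat g_{2,z},\hat b_z)$ be a measurable minimizer of $|m_z|$ over $\Xi=[-2L,2L]^{11}$. Its target is
\[
\vt_z^*=\bigl(\theta_2(z),\ \rho\,\pd_1\theta_2(z),\ \rho\,\pd_2\theta_2(z),\ \rho\,\theta_1(z)\bigr).
\]

\begin{prop}\label{prop}
There is a constant $C$ such that, for all models in $\mathcal P$ and all real numbers $\omega_z$, $z\in B\rho\ZZ^2\cap U_2$,
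\[
\EE\Bigl|\sum_z\omega_z(\hat\vt_z-\vt^*_z)\Bigr|\le C\rho\Bigl(\sum_z\omega_z^2\Bigr)^{1/2}+C\rho^2\sum_z|\omega_z| .
\]
\end{prop}

Let $p\in\{1,2\}$, $h\le h_0$ and $\mathcal Z=\{z\in B\rho\ZZ^2:|z-x_0|\le h\}$. From now on $\omega_z$, $z\in\mathcal Z$, are the local polynomial weights: $\sum_z\omega_zf(z)$ is the value at $x_0$ of the least squares fit to $f|_{\mathcal Z}$ by a polynomial of degree less than $s_p$. With the weights for $p=2$ and $p=1$, respectively, put
\[
\hat\theta_2=\sum_z\omega_z\hat a_z,\qquad\hat\theta_1=\rho^{-1}\sum_z\omega_z\hat b_z .
\]

\begin{thm}\label{th1}
For $p\in\{1,2\}$ and $h=h_0n_p^{-1/(2s_p+2)}$,
\[
\sup_{\mathcal P}\EE|\hat\theta_p-\theta_p(x_0)|\le C\Psi_p(n).
\]
\end{thm}

Let $\theta$ be one entry of $\theta_p(x_0)$ and $\hat\theta$ the same entry of $\hat\theta_p$. Let $v\in\RR^{11}$ be the coordinate vector that selects this entry of $a$ or $b$. With $\hat G_z=-\pd_\vt m_z(\hat\vt_z)$, define
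\[
\hat\eta_i=\frac1K\sum_z\omega_zv^\TT\hat G_z^{-1}Z_{i,z}V_{i,z}(\hat\vt_z),\qquad
\hat\sigma^2=\rho^{2p-4}\sum_i\hat\eta_i^2 ,
\]
and put $\hat\sigma=1$ if some $\hat G_z$ is singular.

\begin{thm}\label{th2}
Let $p\in\{1,2\}$ and $n\to\infty$. Suppose that $h\to0$, $h\sqrt n\to\infty$ and, if $s_p<\infty$, $h^{s_p+1}\sqrt{n_p}\to0$. Then, along every sequence of models in $\mathcal P$,
\[
(\hat\theta-\theta)/\hat\sigma\xrightarrow{d}N(0,1).
\]
Moreover, $h\sqrt{n_p}\,\hat\sigma$ and its reciprocal are bounded in probability.
\end{thm}

\subsection{Estimation of the reaction coefficient}\label{sec2-2}
Each dyadic spatial scale carries a bounded amount of information on $\theta_0$, so we combine many scales. Let $\mathcal D$ be the set of $r=2^{-k}\in[\rho^{1/25},\rho^{1/50}]$. Put $\tau'=\lceil N\sqrt\rho\rceil/N$ and $t_i'=i\tau'$, where $i$ runs over the integers with $t_i'\ge1/2$ and $t'_{i+1}\le1$. Let $h=h_0n_0^{-1/(2s_0+2)}$ and $\mathcal Z_r=\{z\in r\ZZ^2:|z-x_0|\le h\}$.

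For $z\in\mathcal Z_r$, fit cubic polynomials by least squares to $\hat a_{z'}$ and $\hat b_{z'}/\rho$ over $z'\in B\rho\ZZ^2$ with $|z'-z|\le\rho^{1/5}$. Let $\hat a^z$ and $\hat b^z$ be the Taylor polynomials at $z$ of these fits, of degrees two and one respectively. Set $\hat A_z=\hat a^z:\nabla^2+\hat b^z\cdot\nabla$ and
\[
Z'_{i,z}=X_{t'_i}[\phi_{r,z}],\qquad
V'_{i,z}=\frac{X_{t'_{i+1}}[\phi_{r,z}]-X_{t'_i}[\phi_{r,z}]}{\tau'}-X_{t'_i}[\hat A_z^*\phi_{r,z}] .
\]
Let $\hat c_r$ be the value at $x_0$ of the polynomial $f$ of degree less than $s_0$ that minimizes
\[
\sum_i\sum_{z\in\mathcal Z_r}\bigl(V'_{i,z}-f(z)Z'_{i,z}\bigr)^2 ,
\]
with $\hat c_r=0$ if the minimizer is not unique. The estimator $\hat\theta_0$ is the average of $\hat c_r$ over $r\in\mathcal D$, truncated to $[-L,L]$.

\begin{thm}\label{th3}
We have $\sup_{\mathcal P}\EE|\hat\theta_0-\theta_0(x_0)|\le C\Psi_0(n)$.
\end{thm}

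\subsection{Optimality of the rates}\label{sec2-3}
Let $D=(0,1)^2$ and fix $\alpha\in(0,2]$. Let $\mathcal P_\alpha\subset\mathcal P$ consist of the models with this $\alpha$, a time-independent noise covariance, the Dirichlet boundary condition and $X_0=0$.

\begin{thm}\label{th4}
If $L$ is large enough, depending on $\alpha$ and $U$, then for $p=0,1,2$,
\[
\liminf_{N\to\infty}\ \Psi_p(N)^{-1}\inf_{\tilde\theta}\sup_{\mathcal P_\alpha}\EE|\tilde\theta-\theta_p(x_0)|>0 .
\]
The infimum is over all estimators based on the complete profiles $\{X_{i/N}(y):y\in D,\ i\le N\}$.
\end{thm}

\begin{rmk}
\
\begin{enumerate}
\item[(i)] If $M\gtrsim N\log N$, then $n\asymp N$, and Theorems \ref{th1}, \ref{th3} and \ref{th4} prove the table in Section \ref{sec1}. If $M\gtrsim N$, which includes the balanced design of \cite{TKU2}, the upper and lower bounds differ by at most the factors $\log N$, $\sqrt{\log N}$ and $1$, up to constants.
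\item[(ii)] The upper bounds hold for all $M$ and $N$ with $n$ large. We do not claim that they are optimal when $M\ll N$, nor that the logarithmic loss for $M\asymp N$ is necessary.
\item[(iii)] The tuning of the estimators uses $L$ and $s_p$, but not $\alpha$ or $Q$. The constants in the upper bounds do not depend on $x_0$. If the assumptions hold around each point of a compact set, the same rates therefore bound the $L^1$ risk on that set.
\end{enumerate}
\end{rmk}

\section{Examples}\label{sec3}
Let $D=(0,1)^2$, and let $\Lambda$ be minus the Dirichlet Laplacian, with sine eigenfunctions $\mathsf e_k$ and eigenvalues $\lambda_k=\pi^2|k|^2$, $k\in\mathbb N^2$. For $0\le\alpha\le2$,
\begin{equation}\label{equiv}
\|\Lambda^{-\alpha/2}\varphi\|_{L^2(D)}\asymp\|\varphi\|_{-\alpha},\qquad\varphi\in C_c^\infty(U).
\end{equation}
Indeed, multiplication by a cutoff in $C_c^\infty(D)$ maps the domain of $\Lambda^{\alpha/2}$ to $H^\alpha$ and back, by interpolation between $\alpha=0$ and $\alpha=2$. Duality then gives \eqref{equiv}. Thus, for independent Brownian motions $\beta_k$, the noise
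\[
W_t(\varphi)=\sum_k\int_0^tq_k(u)\,\langle\mathsf e_k,f_u\varphi\rangle\,\dd\beta_k(u)
\]
satisfies [A2] whenever $q_k(u)\asymp\lambda_k^{-\alpha/2}$ and the deterministic functions $f_u$, $1/f_u$ are bounded in $W^{2,\infty}(U)$. Only measurability in $u$ is needed, and no regularity in $k$.

Both noises of \cite{TKU2} have this form, with $f_u(y)=\exp(-\theta_1\cdot y/2\theta_2)$ for constant $\theta_1$ and constant scalar $\theta_2$. This has three consequences.

First, for $M\gtrsim N\log N$ the rate $N^{-1}$ for $\theta_2$ is retained without any knowledge of the noise. Theorem \ref{th2} adds confidence intervals, whose length exceeds this rate by a factor that may diverge arbitrarily slowly.

Second, $\theta_0$ can be estimated consistently for both noises. This includes the noise $Q_2$, for which it is regarded as not estimable in \cite{TKU2}.

Third, the polynomial rates for $\theta_0$ and the rate $N^{-1}$ for $\theta_1$ in \cite{TKU2} use the assumed dependence of the noise on these parameters. By Theorem \ref{th4} they cannot be attained over $\mathcal P$.

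\section{Proofs}\label{sec4}
The following notation and facts are used throughout.
\begin{enumerate}
\item[1.] Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform over $\mathcal P$, $M$ and $N$. We put $\mu=\sum_jw_j\delta_{y_j}$, so that $X_t[f]=\langle X_t,\chi f\mu\rangle$.
\item[2.] $\mathcal S_0$ is the space of real Schwartz functions with spectrum in $\{1\le|\xi|\le2\}$. It is stable under differentiation and multiplication by polynomials. Test functions $\psi$ always range over a bounded subset of $\mathcal S_0$. For $r\le1$ we have $\|\psi_{r,z}\|_q\asymp r^{-q-1}\|\psi\|_0$.
\item[3.] Multiplication by a function in $W^{k,\infty}$ is bounded on $H^q$ for $|q|\le k$. If $f\in W^{4,\infty}(\RR^2)$, then $f$ minus its Taylor polynomial of degree $k-1$ at $z$ equals $\sum_{|\gamma|=k}(y-z)^\gamma f_\gamma(y)$, with $f_\gamma$ bounded in $W^{4-k,\infty}$.
\item[4.] For jointly Gaussian centred vectors $Z,V$ and a matrix $\mathsf M$, Isserlis' formula gives
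\begin{equation}\label{iss}
\VV(Z^\TT\mathsf MV)\le2\|\cov Z\|_{\rm op}\|\cov V\|_{\rm op}\|\mathsf M\|_{\rm HS}^2 .
\end{equation}
We also use that all moments of a Gaussian polynomial of fixed degree are comparable.
\item[5.] Let $\chi_1\in C_c^\infty(U)$ take values in $[0,1]$ and equal one on $U_5$. Replace $A$ by $\chi_1A+(1-\chi_1)\nabla\cdot\nabla$ and $W(\varphi)$ by $W(\chi_1\varphi)+W'((1-\chi_1)\varphi)$. Here $W'$ is an independent Wiener process with covariance form $\|\cdot\|_{-\alpha}^2$, added to the filtration. Nothing changes on $U_5$, and we keep the symbols. Now $A$ has coefficients in $W^{4,\infty}(\RR^2)$, and $Q_t(\varphi)\asymp\|\varphi\|_{-\alpha}^2$ on all of $H^{-\alpha}$.
\item[6.] $Y$ is the Gaussian solution of \eqref{spde} on $\RR^2$ with $Y_0=0$, constructed in Subsection \ref{aux1}. We write $Y_t(\nu)=\langle Y_t,\nu\rangle$ for $\nu\in H^{-1-\alpha}$, a space that contains all finite measures. Finally,
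\[
\mathcal H=\{u\in L^2(0,1;H^{2+\alpha})\cap H^1(0,1;H^\alpha):u_0=0\}\subset C([0,1];H^{1+\alpha}).
\]
\end{enumerate}

\subsection{Proofs of the results in Subsection \ref{sec2-1}}
Write $\psi_z=\psi_{\rho,z}$ and $T_\vt=T_{\epsilon,\vt}$. We multiply $Z_{i,z}$ and $V_{i,z}$ by $\rho^{-\alpha}$, which changes neither $\hat\vt_z$ nor $\hat\eta_i$. Define $\tilde Z,\tilde V,\tilde m$ by replacing $X_t[f]$ with $Y_t(f\mu)$, and put
\[
\bar m_z=\EE\tilde m_z,\qquad G_z(\vt)=-\pd_\vt\bar m_z(\vt),\qquad G_z=G_z(\vt_z^*).
\]
The $\vt$-derivatives of $T_\vt\phi$ of any fixed order form a bounded subset of $\mathcal S_0$. Hence the derivatives of $\bar m_z$ are bounded, by Lemma \ref{array}.

\begin{proof}[\bf Proof of Proposition \ref{prop}]
\textbf{Step 1:} We choose $\epsilon$. The constants in this step do not depend on $\epsilon\le1$. The $(q,q')$ entry of $G_z(\vt)$ is the average over $i$ of
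\[
\rho^{-2\alpha}\,\EE\Bigl[Y_{t_i}(\psi^q_z\mu)\,Y_{t_{i+1}}\bigl((\epsilon^{-1}\pd_{\vt_{q'}}T_\vt\phi)_z\mu\bigr)\Bigr].
\]
We make three changes, using Lemmas \ref{comp}(1) and \ref{quad}. Removing $\mu$ costs $O(\delta/\rho)$. Replacing $\epsilon^{-1}\pd_{\vt_{q'}}T_\vt\phi$ by $\psi^{q'}$ costs $O(\epsilon)$, by \eqref{T}. Replacing $t_{i+1}$ by $t_i$ costs $O(\sqrt\tau/\rho)=O(\sqrt\epsilon)$. What remains is the covariance matrix of $(\rho^{-\alpha}Y_{t_i}(\psi_z^q))_q$. It is bounded below by Lemma \ref{comp}(1) and the linear independence of the $\psi^q$. We can therefore fix $\epsilon$ and $c>0$ so that
\begin{equation}\label{mono}
x^\TT G_z(\vt)x\ge c|x|^2\qquad(x\in\RR^{11},\ \vt\in\Xi).
\end{equation}
Since $\Xi$ is convex, $|\bar m_z(\vt)-\bar m_z(\vt')|\ge c|\vt-\vt'|$ on $\Xi$.

\textbf{Step 2:} We show that, for each $i$,
\begin{equation}\label{bias}
\bigl|\EE[\tilde Z_{i,z}\tilde V_{i,z}(\vt_z^*)]\bigr|\lesssim\rho^2 .
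\end{equation}
Apply Lemma \ref{comp}(3) to a component of $\tilde Z_{i,z}$. We obtain $u$ with $\|u\|_{\mathcal H}\lesssim1$ and $\pd_tu=Au$ after time $t_i$. With $\psi=T_{\vt_z^*}\phi$, the expectation equals $\epsilon^{-1}\rho^{-\alpha}$ times
\[
\bigl(\langle u_{t_{i+2}},\phi_z\rangle-\langle u_{t_{i+1}},\psi_z\rangle\bigr)
+\langle u_{t_{i+2}},\phi_z\mu-\phi_z\rangle-\langle u_{t_{i+1}},\psi_z\mu-\psi_z\rangle .
\]
Each of the three terms is $O(\rho^{2+\alpha})$ by Lemma \ref{propag}. The last one uses the lag between $t_i$ and $t_{i+1}$.

\textbf{Step 3:} We bound $\zeta_z=\|\tilde m_z-\bar m_z\|_{C^1(\Xi)}$ and $\zeta'_z=\|m_z-\tilde m_z\|_{C^1(\Xi)}$. By \eqref{iss} and Lemma \ref{array}, each $\vt$-derivative of $\tilde m_z$ has variance $O(1/K)=O(\rho^2)$. By Lemma \ref{inter}(2), $Z_{i,z}-\tilde Z_{i,z}$ and the derivatives of $V_{i,z}-\tilde V_{i,z}$ are $O(\rho^{4-\alpha})=O(\rho^2)$ in $L^2(P)$. The embedding $W^{13,1}(\Xi)\subset C^1(\Xi)$ and the Schwarz inequality give
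\begin{equation}\label{zeta}
\EE\zeta_z^k\lesssim\rho^k\ \ \text{for each $k\ge1$},\qquad\EE\zeta_z'\lesssim\rho^2 .
\end{equation}

\textbf{Step 4:} We linearize. Put $d=\hat\vt_z-\vt_z^*$. From \eqref{mono}, $|m_z(\hat\vt_z)|\le|m_z(\vt_z^*)|$ and \eqref{bias},
\begin{equation}\label{cons}
c|d|\le2|m_z(\vt_z^*)|+2(\zeta_z+\zeta_z')\lesssim\zeta_z+\zeta_z'+\rho^2 .
\end{equation}
We claim that, with $\ell_z=G_z^{-1}(\tilde m_z-\bar m_z)(\vt_z^*)$,
\begin{equation}\label{lin}
|d-\ell_z|\lesssim\zeta_z^2+\zeta_z'+\rho^2 .
\end{equation}
Suppose that $\zeta_z+\zeta_z'\le c_0$ for a small constant $c_0$. Then $\hat\vt_z$ is interior to $\Xi$ and $\pd_\vt m_z(\hat\vt_z)$ is invertible. The first-order condition for minimizing $|m_z|^2$ gives $m_z(\hat\vt_z)=0$. By Taylor's formula,
\[
0=m_z(\vt_z^*)-G_zd+O\bigl((\zeta_z+\zeta_z')|d|+|d|^2\bigr),
\]
and \eqref{lin} follows from \eqref{bias} and \eqref{cons}. If instead $\zeta_z+\zeta_z'>c_0$, then $\zeta_z^2+\zeta_z'\gtrsim1$, and \eqref{lin} follows from $|d-\ell_z|\lesssim1+\zeta_z$.

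By \eqref{zeta}, the right side of \eqref{lin} has expectation $O(\rho^2)$. Each component of $\sum_z\omega_z\ell_z$ is a centred bilinear form in the arrays $(\tilde Z_{i,z})$ and $(\tilde V_{i,z}(\vt_z^*))$. By \eqref{iss} and Lemma \ref{array}, its variance is $O(K^{-1}\sum_z\omega_z^2)$. This proves the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Since $h/\rho\to\infty$, the normalized Gram matrix of the monomials in $(z-x_0)/h$ on $\mathcal Z$ converges to that on the unit disc. Hence $|\omega_z|\lesssim(\rho/h)^2$. Together with $\sum_z\omega_z=1$ this gives $\sum_z|\omega_z|\lesssim1$ and $\sum_z\omega_z^2\asymp(\rho/h)^2$. Polynomial reproduction and Proposition \ref{prop} yield
\[
\EE|\hat\theta_p-\theta_p(x_0)|\lesssim h^{s_p}+\rho^p/h .
\]
As $\rho^p\asymp n_p^{-1/2}$, the right side is $O(\Psi_p(n))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
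Split $\tilde V_{i,z}(\vt_z^*)=V^0_{i,z}+V^1_{i,z}$, where
\[
V^0_{i,z}=\epsilon^{-1}\rho^{-\alpha}\bigl(Y_{t_{i+2}}(\phi_z)-\EE[Y_{t_{i+2}}(\phi_z)\mid\mathscr F_{t_{i+1}}]\bigr).
\]
We first show that the covariance matrix of the array $V^1$ has operator norm $o(1)$. The array $V^1$ is the sum of the quadrature errors, for which this holds by Lemma \ref{array}, and of
\[
V^2_{i,z}=\epsilon^{-1}\rho^{-\alpha}\,\EE\bigl[Y_{t_{i+2}}(\phi_z)-Y_{t_{i+1}}((T_{\vt_z^*}\phi)_z)\mid\mathscr F_{t_{i+1}}\bigr].
\]
Lemmas \ref{comp}(3) and \ref{propag}(1) give
\[
\VV V^2_{i,z}=\cov(V^2_{i,z},V^0_{i,z}+V^2_{i,z})\lesssim\rho^2(\VV V^2_{i,z})^{1/2}.
\]
So the covariance matrix of $V^2$ has trace $O(K\,\#\mathcal Z\,\rho^4)=O(h^2)=o(1)$. It follows also that the covariance matrix of $V^0$ has bounded norm.

For $k=0,1$ put $\eta_i^k=K^{-1}\sum_z\omega_zv^\TT G_z^{-1}\tilde Z_{i,z}V^k_{i,z}$. The $\eta_i^0$ are martingale differences. By Lemmas \ref{comp}(2) and \ref{array}(1),
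\[
\EE[(\eta_i^0)^2\mid\mathscr F_{t_{i+1}}]\asymp K^{-2}\sum_z\omega_z^2(v^\TT G_z^{-1}\tilde Z_{i,z})^2 .
\]
Since $\cov\tilde Z_{i,z}$ is bounded above and below, as in Step 1,
\[
\sigma^2:=\sum_i\EE(\eta_i^0)^2\asymp K^{-1}\sum_z\omega_z^2\asymp\rho^4/h^2 .
\]
The sum $\sum_i\eta_i^0$ is a centred Gaussian quadratic form whose eigenvalues are $O(K^{-1}\max_z|\omega_z|)=o(\sigma)$. Lyapunov's theorem gives $\sigma^{-1}\sum_i\eta_i^0\to N(0,1)$ in law. By \eqref{iss}, $\sum_i(\eta_i^1-\EE\eta_i^1)=o_p(\sigma)$. By \eqref{lin},
\[
\rho^{2-p}(\hat\theta-\theta)=\sum_i\eta_i^0+o_p(\sigma)+O_p(\rho^2)+O(\rho^{2-p}h^{s_p}),
\]
and the last two terms are $o_p(\sigma)$ under the conditions on $h$.

It remains to prove $\sum_i\hat\eta_i^2/\sigma^2\to1$ in probability. The Gaussian Poincar\'e inequality for the vector $(\tilde Z,V^0)$ gives
\[
\VV\sum_i(\eta^0_i)^2\lesssim K^{-2}\sum_{i,z}\omega_z^2\,\EE\bigl[(\eta_i^0)^2(|\tilde Z_{i,z}|^2+|V^0_{i,z}|^2)\bigr]\lesssim\sigma^4/K .
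\]
Next, $\VV(K\eta_i^1)=o(\rho^2/h^2)$ by \eqref{iss}, and $\EE[K\eta_i^1]=O(\rho^2)$ by \eqref{bias}. Hence $\sum_i(\eta_i^1)^2=o_p(\sigma^2)$.

Finally, let $\mathcal R$ be as in Lemma \ref{inter}. Consider the event on which $\mathcal R\le C_1$ and $\zeta_z+\zeta_z'\le c_0$ for all $z\in\mathcal Z$. Its complement has probability $O(C_1^{-2}+h^2)$, by \eqref{zeta}. On this event, \eqref{cons} gives
\[
|\hat G_z^{-1}-G_z^{-1}|+|\hat\vt_z-\vt_z^*|\lesssim\zeta_z+\zeta'_z+\rho^2 .
\]
By Lemma \ref{inter}(2) and the embedding in Step 3, on this event the variables $|Z_{i,z}-\tilde Z_{i,z}|$, $\|V_{i,z}-\tilde V_{i,z}\|_{C^1(\Xi)}$ and $\zeta_z'$ are $O(\rho^2)$ in every $L^k(P)$. The variables $|\tilde Z_{i,z}|$ and $\|\tilde V_{i,z}\|_{C^1(\Xi)}$ have bounded moments. H\"older's inequality now shows that $K(\hat\eta_i-\eta_i^0-\eta_i^1)$ is $O(\rho)$ in $L^2(P)$ on the event. Thus $\sum_i(\hat\eta_i-\eta_i^0-\eta_i^1)^2=O_p(\rho^4)=o_p(\sigma^2)$, which completes the proof.
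\end{proof}

\subsection{Proof of the result in Subsection \ref{sec2-2}}
\begin{proof}[\bf Proof of Theorem \ref{th3}]
\textbf{Step 1:} We control the preliminary estimates. The weights that produce a derivative of order $k$ of the cubic fit are $O(\rho^{-k/5}\rho^{8/5})$. By Proposition \ref{prop}, for $p=1,2$ the derivatives of $\theta_p$ of order $k\le p$ at $z$ are estimated with mean absolute error
\[
O(\rho^{(4-k)/5}+\rho^{p-(1+k)/5})=O(\rho^{2/5}).
\]
There are $O(\rho^{-2/25})$ pairs $(r,z)$. So the event $\Omega_1$ on which all these errors are at most $\rho^{1/5}$ satisfies $P(\Omega_1^{\rm c})\lesssim\rho^{3/25}$.

\textbf{Step 2:} We derive a regression equation. Multiply $Z'$ and $V'$ by $r^{-\alpha}$, and put
\[
\bar Z_{i,z}=r^{-\alpha}\langle X_{t'_i},\chi\phi_{r,z}\rangle,\qquad
E_{i,z}=r^{-\alpha}(W_{t'_{i+1}}-W_{t'_i})(\chi\phi_{r,z})/\tau' .
\]
We claim that
\begin{equation}\label{reg}
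V'_{i,z}=\theta_0(z)Z'_{i,z}+E_{i,z}+e_{i,z},\qquad\|e_{i,z}\boldsymbol1_{\Omega_1}\|_{L^2(P)}\lesssim r .
\end{equation}
Apply [A3] to $\chi\phi_{r,z}$ and bound the errors in $L^2(P)$ by Lemma \ref{inter}(1). There are four contributions.
\begin{itemize}
\item Quadrature errors contribute $O((1/\tau'+r^{-2})\delta/r)$, by Lemma \ref{quad}.
\item Freezing $X$ in the time integral contributes $O(\sqrt{\tau'}\,r^{-\alpha}\|A^*(\chi\phi_{r,z})\|_{-\alpha})=O(\rho^{1/4}r^{-3})$.
\item Commuting $A^*$ with $\chi$ costs less than any power of $r$. Replacing each $\theta_p$, $p=0,1,2$, by its Taylor polynomial of degree $p$ at $z$ costs, by item 3 above,
\[
O\Bigl(r^{-\alpha}\sum_{|\gamma|=p+1}\|(y-z)^\gamma\phi_{r,z}\|_{p-1-\alpha}\Bigr)=O(r).
\]
Here we used $|p-1-\alpha|\le3-p$.
\item On $\Omega_1$, the preliminary estimates contribute $O(\rho^{1/5}r^{-2})$.
\end{itemize}
All four are $O(r)$ because $r\ge\rho^{1/25}$. This proves \eqref{reg}. Likewise,
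\begin{equation}\label{cross}
\EE\bigl|(Z'_{i,z}-\bar Z_{i,z})E_{i,z}\bigr|\lesssim(\delta/r)\,(r\sqrt{\tau'})^{-1}\lesssim r .
\end{equation}

\textbf{Step 3:} We treat the design matrix. Let $\mathsf p_z$ be the vector of monomials in $(z-x_0)/h$ of degree less than $s_0$, with first component $1$. Let $\operatorname{Av}$ denote the average over $i$ and $z\in\mathcal Z_r$. Put
\[
\hat\Gamma_r=\operatorname{Av}\mathsf p_z\mathsf p_z^\TT(Z'_{i,z})^2,\qquad
\Gamma_r=\operatorname{Av}\mathsf p_z\mathsf p_z^\TT r^{-2\alpha}\VV Y_{t'_i}(\phi_{r,z}).
\]
The eigenvalues of $\Gamma_r$ are of order one, by Lemma \ref{comp}(1). By Lemmas \ref{inter}(2) and \ref{quad}, $Z'_{i,z}$ differs from $r^{-\alpha}Y_{t_i'}(\phi_{r,z})$ by $O(r)$ in $L^2(P)$. For fixed $i$, the latter variables have a covariance matrix of bounded norm, by Lemmas \ref{comp}(1) and \ref{array}(1). Since $\#\mathcal Z_r\asymp h^2/r^2$, \eqref{iss} gives $\EE|\hat\Gamma_r-\Gamma_r|\lesssim r/h$. The event $\Omega_2$ on which $|\hat\Gamma_r-\Gamma_r|\le\sqrt r$ for all $r\in\mathcal D$ therefore satisfies $P(\Omega_2^{\rm c})\lesssim\rho^{1/100}/h$.

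\textbf{Step 4:} We average over scales. Put $\mathsf m_r=\operatorname{Av}\mathsf p_z\bar Z_{i,z}E_{i,z}$, and let $x_r$ be deterministic vectors. Then $\sum_rx_r^\TT\mathsf m_r$ is a bounded multiple of $\sum_i(W_{t'_{i+1}}-W_{t'_i})(\chi F_i)$, where
\[
F_i=\sum_{r\in\mathcal D}\frac{r^{-\alpha}}{\#\mathcal Z_r}\sum_{z\in\mathcal Z_r}(x_r^\TT\mathsf p_z)\bar Z_{i,z}\,\phi_{r,z}
\]
is $\mathscr F_{t_i'}$-measurable. Different scales have essentially disjoint spectra. So [A2] and Lemma \ref{array}(1) give
\begin{equation}\label{mart}
\EE\Bigl(\sum_rx_r^\TT\mathsf m_r\Bigr)^2\lesssim\max_i\EE\|F_i\|_{-\alpha}^2\lesssim\sum_r\frac{|x_r|^2}{r^2\,\#\mathcal Z_r}\lesssim h^{-2}\sum_r|x_r|^2 .
\end{equation}
Insert \eqref{reg} and the Taylor expansion of $\theta_0$ at $x_0$ into the normal equations. On $\Omega_2$, with $[\,\cdot\,]_1$ denoting the first component,
\[
\bigl|\hat c_r-\theta_0(x_0)-[\Gamma_r^{-1}\mathsf m_r]_1\bigr|\lesssim h^{s_0}+\sqrt r\,|\mathsf m_r|+\operatorname{Av}\bigl(|Z'e|+|(Z'-\bar Z)E|\bigr).
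\]
Average over $r$ and use \eqref{reg}--\eqref{mart}. Outside $\Omega_1\cap\Omega_2$ the error of $\hat\theta_0$ is at most $2L$. Hence
\[
\EE|\hat\theta_0-\theta_0(x_0)|\lesssim h^{s_0}+(h^2\,\#\mathcal D)^{-1/2}+\rho^{1/100}/h .
\]
Since $\#\mathcal D\asymp\log n$, this is $O(\Psi_0(n))$.
\end{proof}

\subsection{Proof of the result in Subsection \ref{sec2-3}}
\begin{proof}[\bf Proof of Theorem \ref{th4}]
Let $\Delta=1/N$, $N_2=N^2$, $N_1=N$, $N_0=\log N$ and $h=N_p^{-1/(2s_p+2)}$. Take $g_0\in C_c^\infty(D)$ equal to one on $U$. For a small constant $c_1>0$ set
\[
g(y)=\varkappa\,g_0\bigl(x_0+(y-x_0)/h\bigr),\qquad\varkappa=c_1\Psi_p(N)=c_1N_p^{-1/2}h^{-1}.
\]
We compare the operators $-\Lambda$ and $-\Lambda+g\,\pd_1^p$. Both satisfy [A1], and their coefficients $\theta_p$ differ by $\varkappa$ at $x_0$. We use the sine basis and the variable $\mathsf x=\Lambda^{\alpha/2}X$. The two models are
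\[
\dd\mathsf x=-\Lambda\mathsf x\,\dd t+\dd\beta,\qquad
\dd\mathsf x=\mathsf B\mathsf x\,\dd t+\mathsf Q^{1/2}\dd\beta,\qquad\mathsf x_0=0 .
\]
Here $\beta$ is a cylindrical Brownian motion, $\mathsf B=-\Lambda+\mathsf V$ with $\mathsf V=\Lambda^{\alpha/2}g\,\pd_1^p\Lambda^{-\alpha/2}$, and $\mathsf Q$ is chosen in Step 3.

\textbf{Step 1:} We bound the perturbation. Expanding products of trigonometric functions and using the decay of $\widehat g$, we get
\[
|\langle\mathsf e_k,g\,\pd_1^p\mathsf e_l\rangle|\lesssim\lambda_l^{p/2}\varkappa h^2(1+h|k-l|)^{-10}.
\]
Put $\mathsf P_{kl}=|\mathsf V_{kl}|/\lambda_l$ and $\mathsf P'=\Lambda^{-1/2}\mathsf P\Lambda^{1/2}$. Let $\|\cdot\|_S$ be the supremum of all absolute row and column sums. This norm is submultiplicative and dominates the operator norm. Since $(\lambda_k/\lambda_l)^{\pm1}\le(1+|k-l|)^2$,
\[
\|\mathsf P\|_S+\|\mathsf P'\|_S\lesssim\varkappa h^{-2}\to0 .
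\]
We also have $(\lambda_k/\lambda_l)^\alpha\lesssim1+|k-l|^4/\lambda_l^2$, $(\lambda_k/\lambda_l)^{\alpha-1}\lesssim1+|k-l|^4/\lambda_l$ and $h^{-4}\le N_p^{2/5}\le N$. Therefore
\begin{equation}\label{col}
\sum_k\mathsf P_{kl}^2\lesssim\varkappa^2h^2\lambda_l^{p-2}\bigl(1+h^{-4}\lambda_l^{-2}\bigr),\qquad
\sum_k(\mathsf P'_{kl})^2\lesssim\varkappa^2h^2\lambda_l^{p-2}\quad(\lambda_l>N).
\end{equation}

\textbf{Step 2:} We expand the semigroup. Since $\mathsf V\Lambda^{-1}$ has small norm, $\mathsf B$ generates an analytic semigroup. For a path $l=k_0,\dots,k_j=k$, let $\mathcal E_0,\dots,\mathcal E_j$ be independent exponential variables with rates $\lambda_{k_0},\dots,\lambda_{k_j}$. Put
\[
\pi_t=P(\mathcal E_0+\dots+\mathcal E_{j-1}\le t<\mathcal E_0+\dots+\mathcal E_j).
\]
Then
\begin{equation}\label{dyson}
(\ee^{t\mathsf B})_{kl}=\sum_{j\ge0}\ \sum_{l=k_0,\dots,k_j=k}\pi_t\prod_{i=1}^j\frac{\mathsf V_{k_ik_{i-1}}}{\lambda_{k_{i-1}}} .
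\end{equation}
Indeed, the series converges absolutely, and its Laplace transform is the Neumann series for the resolvent of $\mathsf B$.

The function $\lambda_k\pi_t$ is the density of $\mathcal E_0+\dots+\mathcal E_j$. It integrates to one and is at most $\lambda_l$. It is also at most $(j+1)^2/t$, since one summand must be at least $t/(j+1)$ and $\lambda\ee^{-\lambda u}\le1/u$. Moreover $\pi_t\le1$, and $\pi_t\le\lambda_lt$ for $j\ge1$. Thus
\begin{equation}\label{pi}
\int_0^\Delta\pi_t\,\dd t\le\frac1{N\vee\lambda_k},\qquad
\pi_\Delta\le(j+1)^2\,\frac{N\wedge\lambda_l}{N\vee\lambda_k}\quad(j\ge1).
\end{equation}

\textbf{Step 3:} We choose the noise so that the innovations agree. Define
\[
\mathcal L(\mathsf Q)=\int_0^\Delta\ee^{t\mathsf B}\mathsf Q\,\ee^{t\mathsf B^*}\dd t ,
\]
and let $\mathcal L_0$ be the same map with $-\Lambda$ in place of $\mathsf B$. The map $\mathcal L_0$ multiplies the $(k,k')$ entry by
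\[
d_{kk'}=\frac{1-\ee^{-\Delta(\lambda_k+\lambda_{k'})}}{\lambda_k+\lambda_{k'}}\asymp\frac1{N\vee\lambda_k\vee\lambda_{k'}} .
\]
For two paths ending at $k$ and $k'$, \eqref{pi} gives $\int_0^\Delta\pi_t\pi'_t\,\dd t\lesssim d_{kk'}$. Put $\mathsf H=\sum_{j\ge0}\mathsf P^j$. By \eqref{dyson} we have, entry by entry,
\[
|\mathcal L_0^{-1}\mathcal L(\mathsf Q)-\mathsf Q|\lesssim\mathsf H|\mathsf Q|\mathsf H^\TT-|\mathsf Q| .
\]
So $\mathcal L_0^{-1}\mathcal L$ is within $o(1)$ of the identity on the Banach space of symmetric matrices with norm $\|\cdot\|_S$. Hence there is a symmetric $\mathsf Q$ with
\[
\|\mathsf Q-I\|_S\le1/2,\qquad\mathcal L(\mathsf Q)=\mathcal L_0(I)=\operatorname{diag}(d_{kk}).
\]
By \eqref{equiv}, both models satisfy [A2]. On $L^2(0,1;\ell^2)$, with zero initial values,
\[
(\pd_t-\mathsf B)^{-1}=(\pd_t+\Lambda)^{-1}\bigl(I-\mathsf V(\pd_t+\Lambda)^{-1}\bigr)^{-1},\qquad
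\|\mathsf V(\pd_t+\Lambda)^{-1}\|\le\|\mathsf P\|_S\le1/2 .
\]
The variance of any linear functional in the second model is therefore at most a constant times its variance in the first. This gives $\cov(\mathsf x_t)\lesssim\Lambda^{-1}$ and, with Kolmogorov's criterion, [A3].

\textbf{Step 4:} We bound the Kullback--Leibler divergence. Both sampled processes are Markov chains with innovation law $N(0,\operatorname{diag}(d_{kk}))$. Put $\mathsf E=\ee^{\Delta\mathsf B}-\ee^{-\Delta\Lambda}$. The divergence of the second law from the first is
\[
\mathrm{KL}=\frac12\sum_{i<N}\sum_kd_{kk}^{-1}\,\EE(\mathsf E\mathsf x_{i\Delta})_k^2\lesssim N\sum_{k,l}\frac{N\vee\lambda_k}{\lambda_l}\,\mathsf E_{kl}^2 .
\]
Let $\mathsf W=\sum_{j\ge1}(j+1)^2\mathsf P^j$, and define $\mathsf W'=\Lambda^{-1/2}\mathsf W\Lambda^{1/2}$ in the same way from $\mathsf P'$. By \eqref{dyson} and \eqref{pi},
\[
\mathrm{KL}\lesssim\sum_{k,l}\frac{N(N\wedge\lambda_l)^2}{\lambda_l(N\vee\lambda_k)}\mathsf W_{kl}^2
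\le\sum_{\lambda_l\le N}\lambda_l\sum_k\mathsf W_{kl}^2+\sum_{\lambda_l>N}\frac{N^3}{\lambda_l^2}\sum_k(\mathsf W'_{kl})^2 .
\]
The matrix $\mathsf W$ is a bounded operator times $\mathsf P$, and $\mathsf W'$ is a bounded operator times $\mathsf P'$. So their columns satisfy \eqref{col}, and
\[
\mathrm{KL}\lesssim\varkappa^2h^2\Bigl(\sum_{\lambda_l\le N}\bigl(\lambda_l^{p-1}+h^{-4}\lambda_l^{p-3}\bigr)+N^3\sum_{\lambda_l>N}\lambda_l^{p-4}\Bigr)\lesssim\varkappa^2h^2N_p=c_1^2 .
\]
For small $c_1$ we have $\mathrm{KL}\le1/2$, so the total variation distance is at most $1/2$ by Pinsker's inequality. The two-point argument \cite[Chapter 2]{Tsy} shows that every estimator has risk at least $\varkappa/8$ in one of the two models.
\end{proof}

\subsection{Auxiliary results for the comparison field}\label{aux1}
We use two standard facts about uniformly parabolic equations with coefficients in $W^{4,\infty}$; see \cite{Kry,LM}. Their constants depend only on the coefficient bounds, the ellipticity and the discs.
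\begin{enumerate}
\item[(P1)] The map $\pd_t-A:\mathcal H\to L^2(0,1;H^\alpha)$ is an isomorphism.
\item[(P2)] A distributional solution $R\in L^2((0,1)\times U_5)$ of $\pd_tR=AR$ satisfies
\[
\sup_{1/2\le t\le1}\bigl(\|R_t\|_{H^5(U_4)}+\|\pd_tR_t\|_{H^3(U_4)}\bigr)\lesssim\|R\|_{L^2((0,1)\times U_5)} .
\]
\end{enumerate}
For $\alpha=0,2$, (P1) is the energy estimate for the equation and its derivatives, and the other cases follow by interpolation. (P2) follows from the same estimates, after mollification and localization.

Let $S$ be the inverse of the map in (P1). For $\ell\in\mathcal H^*$ we have $S^*\ell\in L^2(0,1;H^{-\alpha})$, and we define the Wiener integral
\[
Y(\ell)=\int_0^1\langle(S^*\ell)_t,\dd W_t\rangle .
\]
The functional $\ell(u)=\langle u_t,\nu\rangle$ gives $Y_t(\nu)$. Since $S$ is causal, $Y$ is adapted. The functional $\ell(u)=\int_0^t\langle(\pd_v-A)u_v,\varphi\rangle\,\dd v$ shows that $Y$ satisfies the weak equation in [A3].

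\begin{lem}\label{comp}
Let $\nu,\nu_i\in H^{-1-\alpha}$.
\begin{enumerate}
\item[(1)] For $t,t'\in[1/2,1]$, $\VV Y_t(\nu)\asymp\|\nu\|^2_{-1-\alpha}$ and $\VV(Y_t(\nu)-Y_{t'}(\nu))\lesssim|t-t'|\,\|\nu\|_{-\alpha}^2$.
\item[(2)] If the spectra lie in $\{|\xi|\ge1/\rho\}$, then, with constants depending on $\epsilon$,
\[
\VV\sum_iY_{t_i}(\nu_i)\lesssim\sum_i\|\nu_i\|_{-1-\alpha}^2,\qquad
\VV(Y_{t_{i+1}}(\nu)\mid\mathscr F_{t_i})\asymp\|\nu\|_{-1-\alpha}^2 .
\]
\item[(3)] Let $Z$ be a Wiener integral with respect to $W$ over $[0,t']$. There is $u\in\mathcal H$ with $\cov(Z,Y_t(\nu))=\langle u_t,\nu\rangle$, $\|u\|_{\mathcal H}^2\lesssim\VV Z$ and $\pd_tu=Au$ on $(t',1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\VV(Y(\ell)\mid\mathscr F_{t'})\asymp\int_{t'}^1\|(S^*\ell)_t\|_{-\alpha}^2\dd t$. By (P1) and causality, this is comparable to the squared norm of $\ell$ on $\{u\in\mathcal H:u=0\text{ on }[0,t']\}$. That norm involves neither $A$ nor $Q$. So all variances and conditional variances are comparable to those for $A=\nabla\cdot\nabla-1$ and $Q=\|\cdot\|_{-\alpha}^2$. In that model, with $\lambda=1+|\xi|^2$,
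\[
\cov(Y_t(\nu),Y_{t'}(\nu'))=\frac1{(2\pi)^2}\int\widehat\nu\,\overline{\widehat{\nu'}}\;\frac{\ee^{-\lambda|t-t'|}-\ee^{-\lambda(t+t')}}{2\lambda^{1+\alpha}}\,\dd\xi .
\]
This gives (1), and a continuous version of $Y$ by Kolmogorov's criterion. It also gives (2), because $\lambda\tau\ge\epsilon$ on the spectra, so that $\sum_k\ee^{-\lambda\tau|k|}\lesssim1$ and $1-\ee^{-2\lambda\tau}\asymp1$.

For (3), write $Z=\int_0^{t'}\langle\varphi_t,\dd W_t\rangle$. Regard $Q_t$ as an operator from $H^{-\alpha}$ to $H^\alpha$, and take $u=Sf$ with $f_t=\boldsymbol1_{\{t\le t'\}}Q_t\varphi_t$.
\end{proof}

\begin{lem}\label{inter}
There is a random variable $\mathcal R\ge0$ with $\EE\mathcal R^2\lesssim1$ such that the following hold for $t,t'\in[1/2,1]$.
\begin{enumerate}
\item[(1)] If $\nu$ is a finite measure with compact support in $U_4$, then
\[
\|\langle X_t,\nu\rangle\|_{L^2(P)}\lesssim\|\nu\|_{-1-\alpha},\qquad
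\|\langle X_t-X_{t'},\nu\rangle\|_{L^2(P)}\lesssim|t-t'|^{1/2}\|\nu\|_{-\alpha}.
\]
\item[(2)] For $z\in U_2$ and $\rho\le r\le1$, we have $|X_t[\psi_{r,z}]-Y_t(\psi_{r,z}\mu)|\lesssim r^4(\mathcal R+|\mathcal N|)$, where $\mathcal N$ is a standard normal variable depending on $t,r,z,\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
Almost surely, $R=X-Y$ solves $\pd_tR=AR$ on $(0,1)\times U_5$. Let $\mathcal R$ be the left side of (P2). Then $\EE\mathcal R^2\lesssim1$ by [A3], and (1) follows from Lemma \ref{comp}(1).

For (2), put $\nu=\psi_{r,z}\mu$. The difference equals $\langle R_t,\chi\nu\rangle-Y_t((1-\chi)\nu)$. The measure $\nu$ has bounded total variation, and its spectrum lies in $\{|\xi|\ge1/r\}$ by Lemma \ref{quad}. Hence $\|\nu\|_{-5}\lesssim r^4$, which bounds the first term. The measure $(1-\chi)\nu$ has total variation $O(r^4)$, by the rapid decay of $\psi$. This bounds the standard deviation of the second term.
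\end{proof}

\subsection{Auxiliary results for quadrature and aliasing}
The duality construction in the next lemma is standard for scattered data; compare Mhaskar, Narcowich and Ward \cite{MNW}.

\begin{lem}\label{quad}
There are an absolute constant $\kappa\in(0,1/2)$ and weights $|w_j|\le2\delta^2$ that satisfy \eqref{exact}. If $f$ is a Schwartz function with spectrum in $\{|\xi|\le\kappa/\delta\}$, then $f\mu-f$ has spectrum in $\{|\xi|\ge\kappa/\delta\}$, and
\[
\|f\mu-f\|_{-1-\alpha}\lesssim\delta^{1+\alpha}\|f\|_0 .
\]
\end{lem}
\begin{proof}
Let $f$ be as in \eqref{exact} and put $r=\delta/(2\kappa)$. Then $f=f*k_{r,0}$ for a fixed Schwartz function $k$. For $y\in S_j$,
\[
|f(y)-f(y_j)|\lesssim\delta r^{-3}\int|f(x)|(1+|y-x|/r)^{-3}\dd x .
\]
Hence $\sum_j\int_{S_j}|f-f(y_j)|\le C\kappa\|f\|_{L^1}$ with an absolute constant $C$. For small $\kappa$ this gives $|\int f|\le2\delta^2\sum_j|f(y_j)|$. The Hahn--Banach theorem on $\ell^1$ provides the weights.

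The claim on the spectrum follows by applying \eqref{exact} to $\ee^{-\ii\xi\cdot y}f(y)$. For the norm, it then suffices to test against functions $g$ with spectrum in $\{|\xi|\ge\kappa/\delta\}$, for which $\langle f,g\rangle=0$. Sobolev's inequality on unit squares and scaling give, for every $F\in H^{1+\alpha}$,
\[
\delta^2\sum_j|F(y_j)|^2\lesssim\int(1+\delta^2|\xi|^2)^{1+\alpha}|\widehat F|^2\dd\xi .
\]
Applying this to $f$ and $g$, we get $|\langle f\mu,g\rangle|\lesssim\|f\|_0\,\delta^{1+\alpha}\|g\|_{1+\alpha}$.
\end{proof}

\begin{lem}\label{array}
Let $\psi^{(z)}$ range over a bounded subset of $\mathcal S_0$.
\begin{enumerate}
\item[(1)] For $r\le1$, $0\le q\le3$ and finitely many real numbers $c_z$, $z\in r\ZZ^2$,
\[
\Bigl\|\sum_zc_z\psi^{(z)}_{r,z}\Bigr\|_{-q}^2\lesssim r^{2q-2}\sum_zc_z^2 .
\]
The reverse inequality holds if $\psi^{(z)}=\phi$ and $z\in Br\ZZ^2$.
\item[(2)] Let $z$ range over a finite subset of $\rho\ZZ^2$. The covariance matrices of the arrays
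\[
\bigl(\rho^{-\alpha}Y_{t_i}(\psi^{(z)}_{\rho,z}\mu)\bigr)_{i,z},\qquad
\bigl(\rho^{-\alpha}Y_{t_i}(\psi^{(z)}_{\rho,z}\mu-\psi^{(z)}_{\rho,z})\bigr)_{i,z}
\]
have operator norms $O(1)$ and $O((\delta/\rho)^{2+2\alpha})$, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
The sum in (1) has spectrum in $\{1/r\le|\xi|\le2/r\}$, so it suffices to take $q=0$ and $r=1$. The upper bound holds because the entries of the Gram matrix decay rapidly away from the diagonal. For the lower bound, integrate $|\widehat\phi(\xi)|^2|\sum_zc_z\ee^{-\ii z\cdot\xi}|^2$ over a square of side $2\pi/B$ on which $\widehat\phi=1$.

For (2), apply Lemma \ref{comp}(2) with $\nu_i=f_i\mu$ or $\nu_i=f_i\mu-f_i$, where $f_i=\sum_zc_{i,z}\psi^{(z)}_{\rho,z}$. Then use Lemma \ref{quad} and part (1).
\end{proof}

The last lemma shows that the local model is accurate to second order, and that the aliasing error dies out in one time step.

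\begin{lem}\label{propag}
Let $z\in U_2$. Suppose that $\|u\|_{\mathcal H}\le1$ and $\pd_tu=Au$ on $(t',t'+\tau)$. Then
\begin{enumerate}
\item[(1)] $|\langle u_{t'+\tau},\psi_{\rho,z}\rangle-\langle u_{t'},(T_{\epsilon,\vt_z^*}\psi)_{\rho,z}\rangle|\lesssim\rho^{2+\alpha}$,
\item[(2)] $|\langle u_{t'+\tau},\psi_{\rho,z}\mu-\psi_{\rho,z}\rangle|\lesssim\rho^{2+\alpha}$.
\end{enumerate}
\end{lem}
\begin{proof}
Translate so that $z=0$. Let $\nu$ be either $\psi_{\rho,0}$ or $\psi_{\rho,0}\mu-\psi_{\rho,0}$. In both cases $\widehat\nu$ vanishes on $\{|\xi|<1/\rho\}$, and for $|\gamma|\le2$,
\[
|\pd^\gamma\widehat\nu|\le\int|y|^{|\gamma|}\dd|\nu|\lesssim\rho^{|\gamma|}.
\]
Put
\[
A_0=\theta_2(0):\nabla^2,\qquad A_1=\sum_ly_l\,\pd_l\theta_2(0):\nabla^2+\theta_1(0)\cdot\nabla ,
\]
\[
v^0_t=\ee^{tA_0}\nu,\qquad v^1_t=\int_0^t\ee^{(t-t'')A_0}A_1^*v^0_{t''}\,\dd t'',\qquad v=v^0+v^1 .
\]
Taking Fourier transforms shows that $v_t=T_{t,\vt}\nu$ with $\vt=(\theta_2,\pd_1\theta_2,\pd_2\theta_2,\theta_1)(0)$. In particular, the spectra of $v^0_t$ and $v^1_t$ are contained in that of $\nu$. From \eqref{T} and $1/|\xi|\le\rho$,
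\begin{equation}\label{vb}
|\pd^\gamma\widehat{v^j_t}(\xi)|\lesssim\rho^{j+|\gamma|}\ee^{-t|\xi|^2/(2L)}\qquad(j=0,1,\ \ j+|\gamma|\le2).
\end{equation}
We have $(A^*-\pd_t)v=(A-A_0-A_1)^*v^0+(A-A_0)^*v^1$. Expand the coefficients as in item 3 and apply \eqref{vb}:
\begin{align*}
\|(A^*-\pd_t)v_t\|_{-2-\alpha}^2
&\lesssim\sum_{j=0}^1\sum_{|\gamma|\le2-j}\|y^\gamma v_t^j\|^2_{j+|\gamma|-2-\alpha}\\
&\lesssim\rho^4\int_{|\xi|\ge1/\rho}|\xi|^{-2\alpha}\ee^{-t|\xi|^2/L}\dd\xi .
\end{align*}
The integral of the right side over $t>0$ is $O(\rho^{4+2\alpha})$. Differentiating $t\mapsto\langle u_{t'+\tau-t},v_t\rangle$, we obtain
\begin{equation}\label{dual}
|\langle u_{t'+\tau},\nu\rangle-\langle u_{t'},v_\tau\rangle|\le\int_0^\tau\|u_{t'+\tau-t}\|_{2+\alpha}\|(A^*-\pd_t)v_t\|_{-2-\alpha}\,\dd t\lesssim\rho^{2+\alpha}.
\end{equation}

For $\nu=\psi_{\rho,0}$, scaling in \eqref{T} gives $v_\tau=(T_{\epsilon,\vt_0^*}\psi)_{\rho,0}$, which proves (1).

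For the other choice of $\nu$, the spectrum lies in $\{|\xi|\ge\kappa/\delta\}$. By \eqref{vb} and $\tau\ge2L\kappa^{-2}\delta^2\log M$,
\[
\|v_\tau\|_{-1-\alpha}\lesssim\delta^\alpha\exp\Bigl(-\frac{\tau\kappa^2}{2L\delta^2}\Bigr)\le\delta^{2+\alpha}.
\]
Since $\|u_{t'}\|_{1+\alpha}\lesssim1$ and $\delta\le\rho$, (2) follows from \eqref{dual}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} R. Altmeyer and M. Rei{\ss}. Nonparametric estimation for linear SPDEs from local measurements. \emph{Ann. Appl. Probab.} 31 (2021), 1--38.
\bibitem{ATW} R. Altmeyer, A. Tiepner and M. Wahl. Optimal parameter estimation for linear SPDEs from multiple measurements. \emph{Ann. Statist.} 52 (2024). arXiv:2211.02496.
\bibitem{BT} M. Bibinger and M. Trabs. Volatility estimation for stochastic PDEs using high-frequency observations. \emph{Stochastic Process. Appl.} 130 (2020), 3005--3052.
\bibitem{Bos} P. Bossert. Parameter estimation for second-order SPDEs in multiple space dimensions. arXiv:2310.17828.
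\bibitem{GP} J. Garnier and G. Papanicolaou. Passive sensor imaging using cross correlations of noisy signals in a scattering medium. \emph{SIAM J. Imaging Sci.} 2 (2009), 396--437.
\bibitem{HT} F. Hildebrandt and M. Trabs. Parameter estimation for SPDEs based on discrete observations in time and space. \emph{Electron. J. Stat.} 15 (2021), 2716--2776.
\bibitem{HR} M. Huebner and B. L. Rozovskii. On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. \emph{Probab. Theory Related Fields} 103 (1995), 143--163.
\bibitem{Kry} N. V. Krylov. \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. American Mathematical Society, 2008.
\bibitem{LM} J.-L. Lions and E. Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vols. I and II. Springer, 1972.
\bibitem{MNW} H. N. Mhaskar, F. J. Narcowich and J. D. Ward. Spherical Marcinkiewicz--Zygmund inequalities and positive quadrature. \emph{Math. Comp.} 70 (2001), 1113--1130.
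\bibitem{PR1} G. Pasemann and M. Rei{\ss}. Nonparametric diffusivity estimation for the stochastic heat equation from noisy observations. arXiv:2410.00677.
\bibitem{PR2} G. Pasemann and M. Rei{\ss}. Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.
\bibitem{PS} A. Petersson and D. Schroers. Nonparametric inference for noise covariance kernels in parabolic SPDEs using space-time infill-asymptotics. arXiv:2508.20947.
\bibitem{PO} L. Piterbarg and A. Ostrovskii. \emph{Advection and Diffusion in Random Media: Implications for Sea Surface Temperature Anomalies}. Kluwer, 1997.
\bibitem{ST} C. Strauch and A. Tiepner. Nonparametric velocity estimation in stochastic convection-diffusion equations from multiple local measurements. arXiv:2402.08353.
\bibitem{TKU1} Y. Tonaki, Y. Kaino and M. Uchida. Parameter estimation for linear parabolic SPDEs in two space dimensions based on high frequency data. arXiv:2201.09036.
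\bibitem{TKU2} Y. Tonaki, Y. Kaino and M. Uchida. Parametric estimation for linear parabolic SPDEs in two space dimensions based on temporal and spatial increments. arXiv:2304.09441.
\bibitem{TKU3} Y. Tonaki, Y. Kaino and M. Uchida. Estimation for linear parabolic SPDEs in two space dimensions with unknown damping parameters. arXiv:2504.09872.
\bibitem{TKU4} Y. Tonaki, Y. Kaino and M. Uchida. Small noise asymptotics for linear parabolic SPDEs in two space dimensions with unknown damping factors. arXiv:2609.11162.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WM} M. Wanner and I. Mezi\'c. On higher order drift and diffusion estimates for stochastic SINDy. arXiv:2306.17814.
\end{thebibliography}

\end{document}
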